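\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{condition}{Condition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Van}{Van}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pout}{P_{\mathrm{out}}}

\title{List Edge Coloring of 4-Connected Planar Graphs\\ of Maximum Degree Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Vizing conjectured that the edges of a simple graph of maximum degree~$\Delta$ can be properly colored from any lists of size~$\Delta+1$. For planar graphs the conjecture is open for $\Delta=5,6,7$. We prove it for all 4-connected planar graphs with $\Delta=5$, with no restriction on short cycles. The proof pairs up the missing degrees of the vertices inside the faces, which yields a nonzero signed count of edge colorings. It then uses the orthogonal symmetry of this count to contract one side of a 4-edge cut, whatever the parity of that side. The bound also holds for the Alon--Tarsi number of the line graph, and hence for online list coloring.
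\end{abstract}

\section{Introduction}
\label{sec:introduction}

A graph is \emph{$k$-edge-choosable} if, whenever each edge has a list of $k$ colors, one can pick a color from each list so that adjacent edges receive different colors. A conjecture of Vizing from the 1970s, the list version of his edge coloring theorem, states that every simple graph of maximum degree~$\Delta$ is $(\Delta+1)$-edge-choosable. Galvin~\cite{galvin} shows that $\Delta$ colors suffice for bipartite graphs. The conjecture holds for $\Delta\le 4$, where the case $\Delta=4$ is due to Juvan, Mohar and \v{S}krekovski~\cite{jms}. For $\Delta=5$, a theorem of Borodin, Kostochka and Woodall~\cite{bkw} gives lists of size~7.

For planar graphs, Borodin~\cite{borodin} proves the conjecture for $\Delta\ge 9$, and Bonamy~\cite{bonamy} for $\Delta=8$. Work on the three remaining degrees has concentrated on graphs that avoid certain short cycles; see, for example, Wang and Lih~\cite{wl} and Cranston~\cite{cranston}. Ellingham and Goddyn~\cite{eg} take an algebraic route. They show that a $k$-regular planar multigraph is $k$-edge-choosable as soon as it is $k$-edge-colorable, because all its $k$-edge-colorings have the same sign. We consider the smallest open degree.

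\medskip\noindent\textbf{Problem.} Is every simple planar graph of maximum degree~5 6-edge-choosable?

\paragraph{Contribution and Outline.}
We give a positive answer for 4-connected graphs. The problem for graphs of lower connectivity is not settled here.

\begin{theorem}
  \label{thm:main}
  Every simple 4-connected planar graph of maximum degree at most~5 is 6-edge-choosable. Its line graph has Alon--Tarsi number at most~6.
\end{theorem}

By a theorem of Schauz~\cite{schauz-paint}, the second statement implies the same bound for online list coloring.

Adding edges and applying the theorem of Ellingham and Goddyn cannot prove Theorem~\ref{thm:main}. For instance, a graph with one vertex of degree~4 and all other vertices of degree~5 has odd order. It has too many edges to be 5-edge-colorable, and no 6-regular multigraph on its vertex set is 6-edge-colorable. Our main tool is a contraction lemma that is insensitive to parity.

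Section~\ref{sec:preliminaries} defines a class of multigraphs that is suitable for induction and recalls the polynomial method. Section~\ref{sec:signed} shows that a signed count of edge colorings is nonzero on the highly edge-connected pieces of such a multigraph. There we encode a regular planar augmentation by a generalized matching between vertices on a common face, as Hartmann, Rollin and Rutter~\cite{hrr} do for degree~3. We also use the theorem of Dvo\v{r}\'ak, Kawarabayashi and Kr\'al'~\cite{dkk} on packing six $T$-joins, which rests on the Four Color Theorem. Section~\ref{sec:contraction} contains the contraction lemma, and Section~\ref{sec:proof} carries out the induction.

\section{Preliminaries}
\label{sec:preliminaries}

From now on, graphs may have parallel edges but no loops. Let $G=(V,E)$ be a graph. For $\emptyset\ne X\subsetneq V$, the \emph{cut} $\delta(X)$ consists of the edges with exactly one end in~$X$. Its \emph{sides} are $X$ and $V\setminus X$, and its size is denoted by~$d(X)$. A cut of size~4 is a \emph{4-cut}. The graph $G/X$ arises by deleting the edges inside~$X$ and merging $X$ into one vertex.

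A vertex $v$ of degree at most~6 has $b(v)=6-\deg(v)$ \emph{valencies}, which we think of as half-edges attached to~$v$. The edge ends and the valencies at~$v$ are its six \emph{slots}.

A planar graph with at least two vertices is \emph{admissible} if
\begin{itemize}
\itemsep=0ex
\item[(A1)] every vertex has degree at most~5,
\item[(A2)] every cut has size at least~4, and
\item[(A3)] no vertex of degree~5 is incident to two edges of the same 4-cut.
\end{itemize}
All its degrees are then 4 or~5. An admissible graph is \emph{prime} if every 4-cut has a side that consists of a single vertex.

\begin{observation}
  \label{obs:admissible}
  Every simple 4-connected planar graph of maximum degree at most~5 is admissible. If $G$ is admissible and $d(X)=4$, then $G/X$ is admissible.
\end{observation}

\begin{proof}
  For the first statement, only (A3) needs an argument. Suppose that $d(X)=4$ and that $w\in X$ has degree~5 and two edges in~$\delta(X)$. Then $|X|\ge 2$. In a simple graph of minimum degree at least~4, a set of two or three vertices is left by at least six edges, so $|X|\ge4$. The cut has at most three ends in~$X$. They separate the rest of~$X$ from $V\setminus X$, a contradiction.

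  For the second statement, (A2) implies that $G[X]$ is connected, so $G/X$ is planar. The new vertex has degree~4, and every cut of~$G/X$ is a cut of~$G$.
\end{proof}

Write $\Van(t_1,\dots,t_k)=\prod_{i<j}(t_i-t_j)$. We take one variable for each edge of~$G$, order the edges at each vertex arbitrarily, and put
\[
  P_G=\prod_{v\in V}\Van(x_e : e \text{ incident to } v).
\]
We call $G$ \emph{good} if some monomial with all exponents at most~5 has a nonzero coefficient in~$P_G$. The polynomial $P_G$ is homogeneous, and it is nonzero exactly on proper edge colorings. Hence a good graph is 6-edge-choosable by the Combinatorial Nullstellensatz~\cite{alon,at}. For a simple graph, being good means that its line graph has Alon--Tarsi number at most~6.

Our colors are the numbers in $\Omega=\{1,\dots,6\}$. Let $p(t)=\prod_{\omega\in\Omega}(t-\omega)$. For a polynomial~$f$ and some of its variables $t=(t_1,\dots,t_m)$, we write
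\[
  \int_t f=\sum_{t\in\Omega^m}\frac{f}{p'(t_1)\cdots p'(t_m)},
\]
and we omit the subscript when the sum is over all variables. Lagrange interpolation gives
\begin{equation}
  \label{eq:lagrange}
  \sum_{\omega\in\Omega}\frac{\omega^j}{p'(\omega)}=0 \quad (0\le j\le 4),
  \qquad
  \sum_{\omega\in\Omega}\frac{\omega^5}{p'(\omega)}=1 .
\end{equation}
Thus, if $f$ has $m$ variables and degree at most~$5m$, then $\int f$ is the coefficient of $t_1^5\cdots t_m^5$ in~$f$. This is the coefficient formula of~\cite{kp,schauz-coeff}. It has the following immediate consequence.

\begin{observation}
  \label{obs:coefficient}
  If $G$ is good, then there is a monomial~$R$ such that $P_GR$ has degree~$5|E|$ and $\int P_GR\ne0$. Conversely, let $f$ be a multiple of~$P_G$ in $m$ variables, some of which may be new. If $\deg f\le 5m$ and $\int f\ne0$, then $G$ is good.
\end{observation}

\section{Signed Counts of Prime Graphs}
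\label{sec:signed}

Let $F$ be a graph of maximum degree at most~6 with vertex set~$X$, and fix an order of the six slots at each vertex. For $c\in\Omega^6$ let $\varepsilon(c)=\Van(c)/\Van(1,\dots,6)$. This is the sign of~$c$ if $c$ is a permutation, and $0$ otherwise. A \emph{pattern} is a map~$\pi$ from the valencies of~$F$ to~$\Omega$. Its \emph{signed count} is
\[
  S_F(\pi)=\sum_{x\colon E(F)\to\Omega}\ \prod_{v\in X}\varepsilon(\text{colors of the six slots at } v).
\]
A map~$x$ with a nonzero term is an \emph{extension} of~$\pi$, and the term is its \emph{sign}. We write $S_F\not\equiv0$ if some pattern has a nonzero signed count. This section proves the following.

\begin{theorem}
  \label{thm:signed}
  Let $H$ be a prime graph. Then $S_{H-s}\not\equiv0$ for every vertex~$s$. If $H$ has even order, then also $S_H\not\equiv0$.
\end{theorem}

We first pair up the valencies of~$H$ inside its faces. From the pairing we obtain a pattern that has extensions, all of the same sign.

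\subsection{Pairing the Valencies}

Let $H$ be a plane graph. A \emph{facial pairing} partitions its valencies into pairs such that the two valencies of each pair belong to distinct vertices on a common face. Let $A$ be the simple graph on~$V(H)$ in which two vertices are adjacent if they lie on a common face. A facial pairing is a perfect $b$-matching of~$A$, in which edges may be used repeatedly. By Tutte's theorem (see~\cite[Chapter~31]{schrijver}), it exists if and only if
\begin{equation}
  \label{eq:tutte}
  \sum_{K} q(K)\le b(U)\qquad\text{for all } U\subseteq V(H).
\end{equation}
Here $K$ ranges over the components of $A-U$. The \emph{demand} $q(K)$ is $b(K)$ if $K$ is a single vertex, and it is $b(K)\bmod 2$ otherwise.

\begin{lemma}
  \label{lem:pairing}
  Every admissible plane graph~$H$ has a facial pairing.
\end{lemma}

\begin{proof}
  If $H$ has two vertices, they have the same degree and the claim is clear. So assume that $H$ has at least three vertices, and fix~$U$.

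  Adjacent vertices of~$H$ are adjacent in~$A$, so every edge of~$H$ that leaves a component of~$A-U$ ends in~$U$. Consider $w\in U$. The other ends of two consecutive edges around~$w$ lie on a common face, so they do not belong to different components. As $w$ has degree at most~5, it has $H$-neighbors in at most two components. Let $w$ divide the amount~$b(w)$ equally among these components. To prove~\eqref{eq:tutte}, we show that each component~$K$ receives at least~$q(K)$. There are two cases with positive demand.

  \textbf{Case I: $K$ is a single vertex~$v$ of degree~4.} A neighbor of degree~5 is joined to~$v$ by only one edge, by~(A3), and it gives at least~$1/2$. A neighbor~$w$ of degree~4 is joined to~$v$ by at most two edges, since $d(\{v,w\})\ge4$, and it gives at least~$1$. Thus $v$ receives at least $1/2$ per edge, which makes at least $2=q(K)$.

  \textbf{Case II: $b(K)$ is odd.} The number of edges leaving~$K$ is $6|K|-2|E(H[K])|-b(K)$. It is odd, and hence at least~5 by~(A2). If $K$ has at least two neighbors in~$U$, each gives at least~$1/2$. Otherwise all five edges of its only neighbor lead to~$K$, and this neighbor gives~$1$. In both situations $K$ receives at least $1=q(K)$.
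\end{proof}

\subsection{Patterns with Constant Sign}

Let $F$ be a plane graph with a pattern~$\pi$. For a color~$\alpha$, let $Z_\alpha$ be the set of vertices that have a valency of color~$\alpha$. In every extension of~$\pi$, the edges of color~$\alpha$ form a perfect matching~$M_\alpha$ of $F-Z_\alpha$.

\begin{condition}[enclosure]
  For every color~$\alpha$, every cycle of $F-Z_\alpha$ has an even number of vertices of~$Z_\alpha$ in its interior.
\end{condition}

Two parallel edges count as a cycle. For graphs without valencies, the next lemma is the sign theorem used by Ellingham and Goddyn~\cite{eg}.

\begin{lemma}
  \label{lem:sign}
  If $\pi$ satisfies the enclosure condition, then all its extensions have the same sign.
\end{lemma}

\begin{proof}
  We use two standard facts on Pfaffians~\cite{kasteleyn}; see~\cite[Section~8.3]{lp}. First, a plane graph has an orientation in which, for every cycle, the number of clockwise edges plus the number of interior vertices is odd. Fix such an orientation of~$F$ and an order of its vertex set~$X$. For a perfect matching~$M$ of $F-Z_\alpha$ with arcs $u_1v_1,u_2v_2,\dots$, let $\sgn M$ be the sign of the permutation $(u_1,v_1,u_2,v_2,\dots)$ of $X\setminus Z_\alpha$. The second fact is that two such matchings have the same sign if each cycle of their symmetric difference has an odd number of clockwise edges.

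  Consider such a cycle. Its interior vertices outside~$Z_\alpha$ are matched among themselves, so their number is even. By the enclosure condition, the number of all its interior vertices is even, and so it has an odd number of clockwise edges. Thus $\sgn M_\alpha$ does not depend on the extension.

  An extension defines a bijection from the slots to $X\times\Omega$, which maps each slot to its vertex and its color. Order the slots by vertex and then by the fixed local order, and order $X\times\Omega$ lexicographically. The sign of the bijection is then the sign of the extension.

  Now change both orders. List the valencies first, followed by the two ends of each edge, tail before head. In $X\times\Omega$, list the images of the valencies first, in the same order, and sort the remaining pairs by color and then by vertex. These changes depend only on~$\pi$. Since permuting blocks of length two is an even permutation, the sign of the bijection in the new orders is $\prod_\alpha\sgn M_\alpha$. This product does not depend on the extension.
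\end{proof}

It remains to find a pattern that satisfies the enclosure condition and has an extension. Let $T$ be a vertex set of even size. A \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those in~$T$. A \emph{$T$-cut} is a cut with an odd number of vertices of~$T$ on each side.

\begin{theorem}[Dvo\v{r}\'ak, Kawarabayashi and Kr\'al'~\cite{dkk}]
  \label{thm:dkk}
  Let $T$ be a vertex set of even size in a plane multigraph. If the sizes of all $T$-cuts have the same parity and are at least~6, then there are six edge-disjoint $T$-joins.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
  For the first statement, let $X=V(H)\setminus\{s\}$, and let $T$ be the one of the sets $X$ and $V(H)$ that has even size. For the second statement, let $X=T=V(H)$. In both cases put $F=H[X]$. Embed $H$ in the plane, in the first case with $s$ on the outer face.

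  Take a facial pairing of~$H$ by Lemma~\ref{lem:pairing}, and assign each pair to a face that contains both its vertices. Place a new vertex in every face that receives a pair, and turn each valency assigned to this face into an edge to the new vertex. In the resulting plane graph~$H^+$, the vertices of~$H$ have degree~6 and the new vertices have even degree. Hence all cuts of~$H^+$ are even.

  A $T$-cut of~$H^+$ splits $V(H)$ into two nonempty parts. It contains the edges of~$H$ between the parts, and one further edge for each pair that the parts separate. If one part is a single vertex~$v$, this gives $\deg_H(v)+b(v)=6$ edges. Otherwise it gives at least five edges, as $H$ is prime, and hence the cut has size at least~6. By Theorem~\ref{thm:dkk}, there are edge-disjoint $T$-joins $J_1,\dots,J_6$.

  Every vertex of~$X$ lies in~$T$ and has degree~6 in~$H^+$, so it has exactly one edge in each join. Give the edges of~$J_\alpha$ the color~$\alpha$. The edges of~$H^+$ that leave~$X$ correspond to the valencies of~$F$. We thus obtain a pattern~$\pi$ of~$F$ together with an extension.

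  Let $C$ be a cycle of $F-Z_\alpha$. No edge of $J=J_\alpha\setminus E(F)$ is incident to a vertex of~$C$, so each component of~$J$ lies entirely inside or entirely outside~$C$. Hence $C$ encloses an even number of the odd-degree vertices of~$J$. These are the vertices of~$Z_\alpha$ and possibly~$s$, and $s$ lies outside~$C$. So $\pi$ satisfies the enclosure condition, and $S_F(\pi)\ne0$ by Lemma~\ref{lem:sign}.
\end{proof}

\section{Contracting a Side of a 4-Cut}
\label{sec:contraction}

This section turns a nonzero signed count into a reduction. Planarity plays no role here.

\begin{lemma}[contraction lemma]
  \label{lem:contraction}
  Let $G$ be a graph of maximum degree at most~6, and let $d(X)=4$. Assume that every $v\in X$ is incident to at most $6-\deg_G(v)$ edges of~$\delta(X)$, and that $S_{G[X]}\not\equiv0$. If $G/X$ is good, then $G$ is good.
\end{lemma}

The proof relies on a symmetry of the signed count. If $F$ has vertex set~$X$ and $\ell$ valencies, we view $S_F$ as a tensor in $(\mathbb{R}^6)^{\otimes\ell}$. It arises from one copy of the determinant tensor~$\varepsilon$ per vertex, by contracting along the edges with the standard inner product. An orthogonal matrix~$g$ preserves the inner product and multiplies $\varepsilon$ by~$\det g$. Therefore
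\begin{equation}
  \label{eq:invariance}
  g^{\otimes\ell}\,S_F=(\det g)^{|X|}\,S_F\qquad\text{for all } g\in O(6).
\end{equation}

\subsection{Exchanging Colors}

The first consequence of~\eqref{eq:invariance} is an analogue of a Kempe change.

\begin{lemma}
  \label{lem:exchange}
  Let $S_F(\pi)\ne0$, let $h$ be a valency of color~$\alpha$, and let $\beta\ne\alpha$. Then there is a valency $h'\ne h$ of color $\alpha$ or~$\beta$ such that interchanging $\alpha$ and~$\beta$ on both $h$ and~$h'$ gives a pattern with nonzero signed count.
\end{lemma}

\begin{proof}
  For a pattern~$\rho$, let $\rho^{j}$ arise from~$\rho$ by interchanging $\alpha$ and~$\beta$ on the valency~$j$. Apply~\eqref{eq:invariance} to the rotation by an angle~$\theta$ in the $(\alpha,\beta)$-plane, and differentiate at $\theta=0$. The coordinate~$\rho$ of the resulting equation reads
  \[
    \sum_{j\colon\rho(j)\in\{\alpha,\beta\}}\pm S_F(\rho^{j})=0 .
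  \]
  For $\rho=\pi^h$, the term with $j=h$ is $\pm S_F(\pi)\ne0$. So some other term is nonzero as well.
\end{proof}

We use this to spread out the colors on selected valencies, much as in the proof of Vizing's theorem given in~\cite[Chapter~28]{schrijver}.

\begin{lemma}
  \label{lem:rainbow}
  Let $h_1,\dots,h_4,h_1^*,\dots,h_4^*$ be distinct valencies of~$F$ such that $h_i$ and~$h_i^*$ belong to the same vertex for each~$i$. If $S_F\not\equiv0$, then there is a pattern~$\pi$ with $S_F(\pi)\ne0$ such that
  \begin{itemize}
  \itemsep=0ex
  \item[(i)] $\pi(h_1),\dots,\pi(h_4)$ are distinct, and
  \item[(ii)] $\pi(h_i^*)=\pi(h_j)$ for some $i\ne j$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Among the patterns with nonzero signed count, choose $\pi$ with as many colors as possible on the eight valencies. Each set $B_i=\{\pi(h_i),\pi(h_i^*)\}$ has two elements.

  Suppose that $B_1,\dots,B_4$ have no distinct representatives. By Hall's theorem, three of them are equal or all four lie in a set of three colors. In both cases some color~$\alpha$ occurs at least three times on the eight valencies, and some color~$\beta$ does not occur there. Lemma~\ref{lem:exchange} changes one or two of these occurrences of~$\alpha$ to~$\beta$, and it changes nothing else on the eight valencies. This increases the number of colors, a contradiction.

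  So distinct representatives exist. Swapping the colors of $h_i$ and~$h_i^*$ only changes the sign of~$S_F(\pi)$, and hence we may assume~(i).

  There are eight valencies and six colors, so some color~$\gamma$ lies in two of the sets~$B_i$. If $\gamma$ is not among $\pi(h_1),\dots,\pi(h_4)$, swap the two colors in one of these two pairs, which preserves~(i). Now $\gamma=\pi(h_j)$ for some~$j$, and $\gamma\in B_i$ for some $i\ne j$. By~(i) we have $\gamma=\pi(h_i^*)$.
\end{proof}

\subsection{From Signed Counts to Coefficients}

Let $F$ again have vertex set~$X$, and mark $k$ of its valencies. We use tuples of variables $x$ for the edges, $y$ for the marked valencies, and $z$ for the other valencies. Let $P^+(x,y,z)$ be the product, over all vertices, of $\Van$ applied to the six slots of the vertex. We take a second copy of~$F$ that shares only the variables~$z$ with the first, and put
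\[
  D=P^+(x,y,z)\,P^+(x',y',z),
  \qquad
  M(y,y')=\sum_{z} S_F(y,z)\,S_F(y',z).
\]
Counting slots shows that $x,x',y',z$ together consist of $6|X|$ variables. The degree of~$D$ is $30|X|$, which is five times this number.

For a tuple~$t$ of colors, let $n_\omega(t)$ be the number of its entries equal to~$\omega$. For $y,y'\in\Omega^k$ put
\[
  w(y,y')=\prod_{\omega\in\Omega}p'(\omega)^{(n_\omega(y)-n_\omega(y'))/2}
\]
if all exponents are integers, and $w(y,y')=0$ otherwise.

\begin{lemma}
  \label{lem:double}
  There is a constant $\kappa\ne0$ such that, for every polynomial $Q(y,y')$ and every $y\in\Omega^k$,
  \[
    \int_{x,x',y',z} D\,Q=\kappa\sum_{y'\in\Omega^k}M(y,y')\,w(y,y')\,Q(y,y').
  \]
  In particular, if $S_F\not\equiv0$, then $F$ is good.
\end{lemma}

\begin{proof}
  Consider a choice of colors with $D\ne0$. In each copy, every color occurs once at every vertex. So for all~$\omega$,
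  \[
    2n_\omega(x)+n_\omega(y)+n_\omega(z)=|X|=2n_\omega(x')+n_\omega(y')+n_\omega(z).
  \]
  Hence $\omega$ occurs exactly $|X|-(n_\omega(y)-n_\omega(y'))/2$ times in $(x,x',y',z)$. The product of the factors $1/p'(\cdot)$ over these variables is therefore $w(y,y')\prod_\omega p'(\omega)^{-|X|}$. The value of~$D$ is $\Van(1,\dots,6)^{2|X|}$ times the product of the signs of $x$ and~$x'$. Summing over $x$, $x'$ and~$z$ gives the formula.

  For $k=0$ and $Q=1$ we obtain $\int D=\kappa\sum_z S_F(z)^2$. Since $P_F$ divides~$D$, the last statement follows from Observation~\ref{obs:coefficient}.
\end{proof}

For $k=4$ we now choose $Q$ so that the sum in Lemma~\ref{lem:double} becomes a nonzero multiple of $\Van(y)$, which is the factor that a single vertex of degree~4 contributes.

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
  Let $F=G[X]$, and mark the four valencies $h_1,\dots,h_4$ of~$F$ that come from the edges of~$\delta(X)$. By assumption, every vertex has at least as many unmarked valencies as marked ones. So Lemma~\ref{lem:rainbow} applies and yields a pattern $(\hat y,\hat z)$ with nonzero signed count. We number the cut edges such that $h_1^*$ has the color~$\hat y_2$. For a permutation~$\sigma$ of $\{1,2,3,4\}$ write $y^\sigma=(y_{\sigma(1)},\dots,y_{\sigma(4)})$, and let $\tau$ be the transposition of 1 and~2. The pattern $(\hat y^\tau,\hat z)$ gives $h_1$ and~$h_1^*$ the same color. Thus
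  \begin{equation}
    \label{eq:asymmetry}
    S_F(\hat y,\hat z)\ne0=S_F(\hat y^\tau,\hat z).
  \end{equation}

  \textbf{Step 1: Expanding $M$.} By~\eqref{eq:invariance}, the tensor $M\in(\mathbb{R}^6)^{\otimes8}$ is invariant under~$O(6)$. The first fundamental theorem for the orthogonal group~\cite{weyl} states that invariant tensors are linear combinations of products of inner products. In coordinates,
  \[
    M(y,y')=\sum_{\mu}m_\mu\,I_\mu(y,y')
  \]
  for some real numbers~$m_\mu$. Here $\mu$ ranges over the partitions of the eight positions of $(y,y')$ into pairs, and $I_\mu$ is $1$ if the two entries of each pair agree and $0$ otherwise. We identify a permutation~$\sigma$ with the partition that pairs $y'_i$ with~$y_{\sigma(i)}$ for all~$i$.

  If the entries of~$y$ are distinct, then $I_\mu(y,y^\sigma)=1$ only for $\mu=\sigma$, and so $M(y,y^\sigma)=m_\sigma$. Together with~\eqref{eq:asymmetry}, this gives
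  \begin{equation}
    \label{eq:positive}
    \begin{split}
      2(m_\id-m_\tau)&=M(\hat y,\hat y)+M(\hat y^\tau,\hat y^\tau)-2M(\hat y,\hat y^\tau)\\
      &=\sum_z\bigl(S_F(\hat y,z)-S_F(\hat y^\tau,z)\bigr)^2>0 .
    \end{split}
  \end{equation}

  \textbf{Step 2: Isolating two terms.} We use the following variant of the double Schubert polynomial $\prod_{i<j}(y'_i-y_j)$:
  \[
    Q(y,y')=(y'_1-y'_2)\,(y'_1-y_3)(y'_1-y_4)\,(y'_2-y_3)(y'_2-y_4)\,(y'_3-y_4).
  \]
  It has total degree~6, and its degrees in $y'_1,y'_2,y'_3,y'_4$ are $3,3,1,0$. Fix any $y\in\Omega^4$, with or without repeated entries. We evaluate
  \[
    W_\mu(y)=\sum_{y'\in\Omega^4}I_\mu(y,y')\,w(y,y')\,Q(y,y').
  \]
  Whenever $I_\mu(y,y')=1$, the weight $w(y,y')$ is a product over the pairs of~$\mu$. A pair with common value~$t$ contributes $p'(t)$ if it lies within~$y$, it contributes $1/p'(t)$ if it lies within~$y'$, and it contributes $1$ otherwise.

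  \emph{Case I: $\mu$ pairs $y'_i$ with~$y'_j$ for some $i\ne j$.} If $\{i,j\}=\{1,2\}$, then $Q$ vanishes in every term with $I_\mu=1$. Otherwise, substituting $y'_i=y'_j=t$ turns $Q$ into a polynomial of degree at most~4 in~$t$. For fixed values of the other entries of~$y'$, the sum of $Q/p'(t)$ over $t\in\Omega$ is zero by~\eqref{eq:lagrange}. In both situations $W_\mu(y)=0$.

  \emph{Case II: $\mu$ is a permutation~$\sigma$.} Then $W_\sigma(y)=Q(y,y^\sigma)$. This vanishes unless $\sigma(1),\sigma(2)\notin\{3,4\}$ and $\sigma(3)\ne4$, that is, unless $\sigma\in\{\id,\tau\}$. Moreover, $W_\id(y)=\Van(y)$ and $W_\tau(y)=-\Van(y)$.

  With $c=\kappa(m_\id-m_\tau)$, which is nonzero by~\eqref{eq:positive}, Lemma~\ref{lem:double} now yields
  \begin{equation}
    \label{eq:vertex}
    \int_{x,x',y',z}D\,Q=c\,\Van(y)\qquad\text{for all } y\in\Omega^4 .
  \end{equation}

  \textbf{Step 3: Attaching the rest of~$G$.} Use $y$ as the variables of the edges in~$\delta(X)$, and let $\Pout$ be the product of the factors of~$P_G$ that belong to vertices outside~$X$. Then $P_{G/X}=\pm\Pout\Van(y)$. As $G/X$ is good, Observation~\ref{obs:coefficient} provides a monomial~$R$ such that $P_{G/X}R$ has degree $5|E(G/X)|$ and $\int P_{G/X}R\ne0$.

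  Consider $f=\Pout\,R\,D\,Q$. It is a multiple of~$P_G$, because $P^+(x,y,z)$ contains the factors of all vertices in~$X$. It has $|E(G/X)|+6|X|$ variables. Since $\deg Q=\deg\Van(y)$, its degree is five times this number. By~\eqref{eq:vertex},
  \[
    \int f=\pm c\int P_{G/X}R\ne0 .
  \]
  Hence $G$ is good by Observation~\ref{obs:coefficient}.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

By Observation~\ref{obs:admissible}, Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}
  \label{thm:admissible}
  Every admissible graph is good.
\end{theorem}

\begin{proof}
  Let $G=(V,E)$ be admissible. We use induction on $n=|V|$. Call a set~$X$ \emph{contractible} if $2\le|X|\le n-1$ and $d(X)=4$.

  \textbf{Case I: No set is contractible.} Then $G$ is prime. We claim that $n$ is even. This is clear for $n=2$. For $n\ge3$, no vertex has degree~4, since its complement would be contractible. So $G$ is 5-regular, and $n$ is even. Theorem~\ref{thm:signed} gives $S_G\not\equiv0$, and $G$ is good by Lemma~\ref{lem:double}.

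  \textbf{Case II: Some set is contractible.} Let $X$ be an inclusion-minimal one. Put $H=G/(V\setminus X)$, and let $s$ be the vertex of~$H$ outside~$X$. By Observation~\ref{obs:admissible}, both $H$ and~$G/X$ are admissible. The graph $G/X$ has fewer vertices than~$G$, so it is good by induction.

  Suppose that $H$ has a 4-cut with at least two vertices on each side. Its side without~$s$ is then a contractible proper subset of~$X$, which is impossible. Thus $H$ is prime. Since $G[X]=H-s$, Theorem~\ref{thm:signed} gives $S_{G[X]}\not\equiv0$.

  It remains to check the degree assumption of Lemma~\ref{lem:contraction}. A vertex of~$X$ of degree~5 has at most one edge in~$\delta(X)$, by~(A3). A vertex $v\in X$ of degree~4 has at most two edges in~$\delta(X)$, as otherwise $d(X\setminus\{v\})\le2$. So the lemma applies, and $G$ is good.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

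We have proved Vizing's list edge coloring conjecture for 4-connected planar graphs of maximum degree~5. More generally, every subgraph of an admissible multigraph is 6-edge-choosable. The full case $\Delta=5$, and the cases $\Delta=6,7$, remain open. A first obstacle is Lemma~\ref{lem:pairing}. Its counting argument guarantees a vertex only half a valency from each neighbor, whereas a vertex of degree~3 needs three valencies. Vertices of degree~3, and the small cuts that create them under contraction, therefore need a further idea.

\end{document}
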